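\documentclass[a4paper,fleqn,11pt]{article}

\usepackage[a4paper,top=3cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ent}{\mathrm{H}}
\newcommand{\sprod}{\boxtimes}
\newcommand{\cover}{\overline{\chi}_f}
\newcommand{\E}[1]{\overline{K_{#1}}}

\title{Spectral points of graphs that depend on scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The asymptotic spectrum of graphs is the space of graph parameters whose pointwise minimum, by a theorem of Zuiddam, is the Shannon capacity $\Theta$. Vrana (arXiv:1903.01857) observed that the standard spectral points are multiplicative under the lexicographic product, showed that this property is a chain rule for their probabilistic refinements, and asked whether every spectral point has it.

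We show that the answer is no and determine the extent of the failure: for every graph $G$, the infimum of $f(G\circ H)/(f(G)f(H))$ over spectral points $f$ and graphs $H$ is $\Theta(G)/\cover(G)$. This follows from a construction of spectral points which approximate one given point on all graphs of a fixed size and behave like another on graphs whose vertices have been replaced by large independent sets. The chain rule holds only on a nowhere dense face of the spectrum. The large-scale limit of a generic spectral point is a minimal spectral point, and every minimal point is the large-scale limit of points arbitrarily close to the fractional clique cover number.
\end{abstract}

\section{Introduction}

The Shannon capacity $\Theta(G)=\lim_{n\to\infty}\alpha(G^{\sprod n})^{1/n}$ governs zero-error communication over a channel with confusability graph $G$ \cite{shannon}. Its dual description, due to Zuiddam \cite{zuiddam} and based on Strassen's theory \cite{strassen}, uses the set $\Delta$ of \emph{spectral points}. These are the nonnegative graph parameters $f$ such that
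\begin{enumerate}[({S}1)]
\item $f(G\sqcup H)=f(G)+f(H)$,
\item $f(G\sprod H)=f(G)f(H)$,
\item $f(G)\le f(H)$ whenever there is a homomorphism $\overline{G}\to\overline{H}$,
\item $f(K_1)=1$.
\end{enumerate}
With $\cover$ denoting the fractional clique cover number, we have
\begin{equation}\label{eq:minmax}
\Theta(G)=\min_{f\in\Delta}f(G),\qquad \cover(G)=\max_{f\in\Delta}f(G).
\end{equation}
Besides $\cover$, the set $\Delta$ contains the Lov\'asz number $\vartheta$ \cite{lovasz}, the complement of the projective rank \cite{cubitt} and the fractional Haemers bounds \cite{bukhcox}. Determining $\Delta$ is an open problem (see \cite{dbbz}).

Vrana \cite{vrana} attached to every spectral point an entropy-like function of a graph and a distribution on its vertices, and deduced that $\Delta$ is convex. He found that several properties of the known examples hold throughout $\Delta$, and left one undecided \cite[Section 4.4]{vrana}:
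\begin{enumerate}[(L)]
\item $f(G\circ H)=f(G)f(H)$ for all graphs $G,H$,
\end{enumerate}
where $\circ$ is the lexicographic product. Property (L) is equivalent to a chain rule for the entropy-like function (\cref{eq:chain} below). It holds for all the points listed above and is preserved by convex combinations. In particular, interpolating between these points, which is how Zeiss \cite{zeiss} recently found points violating Hedetniemi's identity, cannot produce a counterexample. Other recent work constructs spectral points from R\'enyi divergences \cite{renyi} and studies the Shannon capacity of lexicographic products \cite{sason}. To our knowledge, Vrana's question has remained open.

We answer it by exhibiting a new kind of spectral point, and then describe where such points lie in $\Delta$.

\subsection{Results}

All graphs in the statements are nonempty.

\begin{theorem}\label{thm:failure}
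For every graph $G$,
\begin{equation}
\inf_{f\in\Delta}\ \inf_{H}\ \frac{f(G\circ H)}{f(G)f(H)}=\frac{\Theta(G)}{\cover(G)},
\end{equation}
and the infimum is unchanged if $H$ is required to be edgeless. In particular, there are spectral points that do not satisfy \textup{(L)}.
\end{theorem}

The ratio is $2/\sqrt5$ for the five-cycle, and it can be as small as $|V(G)|^{-1+o(1)}$.

To state the construction behind this theorem, let $G^{(M)}=G\circ\E{M}$ be the \emph{blow-up} of $G$, in which each vertex is replaced by an independent set of size $M$. The \emph{large-scale limit} of $f\in\Delta$ is
\begin{equation}
f^\infty(G)=\lim_{M\to\infty}\frac{f(G^{(M)})}{M}.
\end{equation}
The limit exists, and (L) implies $f^\infty=f$. We compare graph parameters pointwise, and call a spectral point \emph{minimal} if no other spectral point lies below it. For $g,h\in\Delta$ we write
\begin{equation}
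g\prec h\qquad\text{if}\qquad g(G)h(H)\le h(G\circ H)\text{ for all $G,H$.}
\end{equation}
When $h$ satisfies (L), this just means $g\le h$. Thus $g\prec\cover$ for every $g\in\Delta$. We will see that every $h$ has some $g\prec h$. Finally, for $s\in(0,1)$ and a graph $G$ of maximum degree $d$, put
\begin{equation}
\eta_s(G,M)=\left(1+d\,M^{-s/(1-s)}\right)^{1-s},
\end{equation}
which tends to $1$ as $M\to\infty$.

\begin{theorem}\label{thm:crossover}
Let $g,h\in\Delta$ with $g\prec h$, and let $s\in(0,1)$. There is an $f\in\Delta$ such that, for all graphs $G$ and all $M\ge1$,
\begin{align}
h(G)^{1-s}\le f(G)&\le h(G),\label{eq:small}\\
f(G^{(M)})&\le\eta_s(G,M)\,M\,g(G).\label{eq:large}
\end{align}
In particular $f^\infty\le g$. If $g$ satisfies \textup{(L)}, then $f$ can be chosen so that also $f\ge g$, and then $f^\infty=g$.
\end{theorem}

For example, there are spectral points arbitrarily close to $\cover$ whose large-scale limit is exactly $\vartheta$, or exactly a prescribed fractional Haemers bound. Taking $h=\cover$, $g=\vartheta$, $s=1/10$ and $M=10^{18}$ gives an $f\in\Delta$ with
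\begin{equation}\label{eq:pentagon}
f(C_5)\ge(5/2)^{0.9}>2.28,\qquad f(C_5\circ\E{M})\le1.02^{0.9}\sqrt5\,M<2.277\,M.
\end{equation}

We give $\Delta$ the topology of pointwise convergence and the convex structure of \cite{vrana}. Since $h$ is arbitrary in \Cref{thm:crossover}, the theorem has consequences for the whole space.

\begin{theorem}\label{thm:structure}
\leavevmode
\begin{enumerate}[(i)]
\item\label{it:face} The points satisfying \textup{(L)} form a closed, nowhere dense face of $\Delta$.
\item\label{it:generic} For all $f$ in a dense $G_\delta$ subset of $\Delta$, the function $f^\infty$ is a minimal spectral point.
\item\label{it:minimal} A point $h\in\Delta$ is minimal if and only if $h^\infty=h$ and the map $f\mapsto f^\infty$ is continuous at $h$.
\item\label{it:top} Let $U$ be any neighbourhood of $\cover$ in $\Delta$. Every minimal point equals $f^\infty$ for some $f\in U$. Consequently $\Theta(G)=\min_{f\in U}f^\infty(G)$ for every $G$.
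\end{enumerate}
\end{theorem}

Thus the known points listed above and all their convex combinations lie in a nowhere dense part of $\Delta$. At the same time, every neighbourhood of its largest element determines the Shannon capacity of every graph.

These are results about the spectrum, and we do not obtain an improved bound on the Shannon capacity of any particular graph. The existence proof uses a separation argument and gives no formula for the new points.

\subsection{Organization of this paper}

\Cref{sec:preliminaries} fixes notation and states the results we use from \cite{zuiddam,vrana}. \Cref{sec:construction} proves \Cref{thm:crossover}, and \Cref{sec:limit} deduces \Cref{thm:failure,thm:structure}. \Cref{sec:further} discusses the size of the failure of (L), behaviour on several scales, an operational consequence, and complementary functions.

\section{Preliminaries}\label{sec:preliminaries}

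Graphs are finite, simple and, unless they arise as induced subgraphs on the empty set, nonempty. We write $x\perp y$ if $x$ and $y$ are distinct nonadjacent vertices. A \emph{cohomomorphism} is a map between vertex sets that preserves $\perp$, and $G\le H$ means that there is one from $G$ to $H$. In $G\sprod H$ we have $(v,y)\perp(v',y')$ if and only if $v\perp v'$ or $y\perp y'$. An empty strong product is $K_1$. Logarithms are to base $2$, and $\ent(P)$ is the Shannon entropy.

For a family of graphs $(H_v)_{v\in V(G)}$, the graph $G\circ(H_v)_v$ has vertices $(v,y)$ with $y\in V(H_v)$, and
\begin{equation}
(v,y)\perp(v',y')\iff v\perp v'\ \text{ or }\ (v=v'\text{ and }y\perp y').
\end{equation}
If all $H_v$ equal $H$, this is $G\circ H$. It is monotone in both factors. Checking the definitions gives
\begin{gather}
G\circ H\le G\sprod H,\qquad \E{n}\circ H=\E{n}\sprod H,\label{eq:basic}\\
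(G\sprod G')\circ(H\sprod H')\le(G\circ H)\sprod(G'\circ H').\label{eq:exchange}
\end{gather}
Hence $\E{\alpha(G^{\sprod n})}\sprod H^{\sprod n}\le G^{\sprod n}\circ H^{\sprod n}\le(G\circ H)^{\sprod n}$, and so every $f\in\Delta$ satisfies
\begin{equation}\label{eq:sandwich}
\Theta(G)f(H)\le f(G\circ H)\le f(G)f(H).
\end{equation}
Since $G^{(M+N)}\le G^{(M)}\sqcup G^{(N)}$, Fekete's lemma shows that $f^\infty$ exists and
\begin{equation}\label{eq:inf}
\Theta(G)\le f^\infty(G)=\inf_{M\ge1}\frac{f(G^{(M)})}{M}\le f(G).
\end{equation}

The space $\Delta$ is a closed subset of the countable product $\prod_G[0,|V(G)|]$, so it is compact and metrizable. We use the following form of duality.

\begin{theorem}[{\cite[Theorem 1.1]{zuiddam}}]\label{thm:duality}
If $f(G)\le f(H)$ for all $f\in\Delta$, then there are positive integers $x_n$ with $x_n^{1/n}\to1$ such that $G^{\sprod n}\le\E{x_n}\sprod H^{\sprod n}$ for all $n$.
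\end{theorem}

Let $P$ be a distribution on $V(G)$ with rational values. If $nP$ is integral, let $T^n_P$ be the set of words of length $n$ with empirical distribution $P$. The induced subgraph $G^{\sprod n}[T^n_P]$ is vertex-transitive. The \emph{logarithmic probabilistic refinement} of $f\in\Delta$ is
\begin{equation}\label{eq:refinement}
F_f(G,P)=\lim_{n\to\infty}\frac1n\log f(G^{\sprod n}[T^n_P]),
\end{equation}
where $n$ runs over the integers for which $nP$ is integral. It depends only on $P$ and the subgraph induced on its support. The following facts are from \cite{vrana}; we use the numbering of the arXiv version.
\begin{enumerate}[({V}1)]
\item\label{it:V1} The limit exists and extends continuously to all distributions. Both $F_f(G,\cdot)$ and $\ent-F_f(G,\cdot)$ are concave, $0\le F_f(G,P)\le\ent(P)$ with $F_f(\E{n},P)=\ent(P)$, and $\log f(G)=\max_PF_f(G,P)$. (Theorem 1.1 and Proposition 3.3.)
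\item\label{it:V2} If $\varphi$ is a cohomomorphism from $G$ to $H$, then $F_f(G,P)\le F_f(H,\varphi_*P)$. If $G,H$ have the same vertex set and $G\cap H$ is the graph of their common edges, then $F_f(G\cap H,P)\le F_f(G,P)+F_f(H,P)$. (Theorem 1.1 and Proposition 4.2.)
\item\label{it:V3} For $f_0,f_1\in\Delta$ and $\lambda\in[0,1]$, the function $(1-\lambda)F_{f_0}+\lambda F_{f_1}$ equals $F_{f_\lambda}$ for a spectral point $f_\lambda$. (Theorems 1.1 and 1.2.)
\item\label{it:V4} The point $f$ satisfies (L) if and only if
\begin{equation}\label{eq:chain}
F_f(G\circ(H_v)_v,P)=F_f(G,P_G)+\sum_vP_G(v)F_f(H_v,P_v)
\end{equation}
for all $G$, $(H_v)_v$ and $P(v,y)=P_G(v)P_v(y)$. The points $\cover$ and $\vartheta$ and the fractional Haemers bounds satisfy (L). (Section 4.4.)
\end{enumerate}
Fact \ref{it:V3} defines the convex structure on $\Delta$. By \ref{it:V1}, the function $f\mapsto\log f(G)$ is convex. If $G$ is vertex-transitive, both concave functions in \ref{it:V1} are maximized by the uniform distribution. In that case $f\mapsto\log f(G)$ is affine, and
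\begin{equation}\label{eq:transitive}
F_f(G,P)\ge\ent(P)+\log\frac{f(G)}{|V(G)|}\qquad\text{for every $P$.}
\end{equation}

\section{Construction of the spectral points}\label{sec:construction}

We first reduce the existence of a spectral point with prescribed bounds to a necessary condition for cohomomorphisms. We then prove such a condition for cohomomorphisms into products of blow-ups.

\subsection{Prescribing upper and lower bounds}

The next lemma combines \Cref{thm:duality} and \ref{it:V3} with the usual theorem of the alternative for convex inequalities \cite{fgh}.

\begin{lemma}\label{lem:separation}
Let $\mathcal U$ be a set of pairs $(X,u)$ and $\mathcal L$ a set of pairs $(\Gamma,\ell)$, where $u,\ell>0$, each $X$ is a graph, and each $\Gamma$ is a vertex-transitive graph. Suppose that
\begin{equation}\label{eq:hypothesis}
\begin{split}
&\E{R}\sprod\Gamma_1\sprod\cdots\sprod\Gamma_k\le\E{L}\sprod X_1\sprod\cdots\sprod X_m\\
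&\qquad\implies\quad R\,\ell_1\cdots\ell_k\le2L\,u_1\cdots u_m
\end{split}
\end{equation}
for all $R,L\ge1$, $k,m\ge0$, $(\Gamma_j,\ell_j)\in\mathcal L$ and $(X_i,u_i)\in\mathcal U$, with repetitions allowed. Then some $f\in\Delta$ satisfies $f(X)\le u$ for all $(X,u)\in\mathcal U$ and $f(\Gamma)\ge\ell$ for all $(\Gamma,\ell)\in\mathcal L$.
\end{lemma}
\begin{proof}
By compactness we may assume that $\mathcal U$ and $\mathcal L$ are finite. Let $\Phi(f)$ be the vector with coordinates $\log(f(X)/u)$ and $\log(\ell/f(\Gamma))$, one for each pair. Every coordinate is continuous and convex in $f$. Therefore
\begin{equation}
D=\{z: z\ge\Phi(f)\text{ coordinatewise for some }f\in\Delta\}
\end{equation}
is closed and convex. We have to show that $0\in D$.

Suppose not. Then there is a vector $a$ such that $\langle a,z\rangle$ has a positive lower bound on $D$, and necessarily $a\ge0$. As $\Phi(\Delta)$ is bounded, we can perturb and rescale $a$ to a vector of nonnegative integers with $\langle a,\Phi(f)\rangle\ge\delta>0$ for all $f\in\Delta$. Use the entries of $a$ as multiplicities. Let $X$ and $u$ be the resulting products of the graphs and numbers from $\mathcal U$, and let $\Gamma$ and $\ell$ be those from $\mathcal L$. Then
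\begin{equation}
f(X)\ge2^\delta\,\frac u\ell\,f(\Gamma)\qquad\text{for all }f\in\Delta.
\end{equation}
Choose positive integers $R,L$ with $u/\ell<R/L\le2^\delta u/\ell$. \Cref{thm:duality} gives
\begin{equation}
\E{R^n}\sprod\Gamma^{\sprod n}\le\E{x_nL^n}\sprod X^{\sprod n}
\end{equation}
with $x_n^{1/n}\to1$. By \eqref{eq:hypothesis}, $(R\ell)^n\le2x_n(Lu)^n$ for all $n$. Hence $R/L\le u/\ell$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:below}
Let $u$ be a graph parameter that is monotone under $\le$ and satisfies $u(G\sprod H)\le u(G)u(H)$ and $u(\E{n})=n$. Then there is a minimal spectral point $g\le u$.
\end{corollary}
\begin{proof}
\Cref{lem:separation} with $\mathcal U=\{(X,u(X))\}_X$ and $\mathcal L=\emptyset$ gives a spectral point below $u$. By compactness, every chain in $\Delta$ has a lower bound in $\Delta$, so Zorn's lemma gives a minimal one.
\end{proof}

\subsection{The relation $g\prec h$}

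\begin{lemma}\label{lem:exists}
For every $h\in\Delta$ there is a minimal spectral point $g$ with $g\prec h$.
\end{lemma}
\begin{proof}
Put $u(G)=\inf_Hh(G\circ H)/h(H)$. This parameter is monotone. It is submultiplicative by \eqref{eq:exchange}, and $u(\E{n})=n$ by \eqref{eq:basic}. Apply \Cref{cor:below}.
\end{proof}

\begin{lemma}\label{lem:join}
Let $g\prec h$. For every graph $Q$, every family of graphs $(Y_j)_{j\in V(Q)}$ and every distribution $P$ on $V(Q)$,
\begin{equation}
F_g(Q,P)+\sum_jP(j)\log h(Y_j)\le\log h(Q\circ(Y_j)_j).
\end{equation}
\end{lemma}
\begin{proof}
By continuity we may assume that $P$ is rational. Let $nP$ be integral, and let $Y$ be the strong product of $nP(j)$ copies of $Y_j$ over all $j$. Given a word in $T^n_P$ and a vertex of $Y$, attach to the $k$th occurrence of the letter $j$ the coordinate in the $k$th copy of $Y_j$. This defines a cohomomorphism
\begin{equation}
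Q^{\sprod n}[T^n_P]\circ Y\longrightarrow(Q\circ(Y_j)_j)^{\sprod n}.
\end{equation}
Since $g\prec h$, we obtain $g(Q^{\sprod n}[T^n_P])\prod_jh(Y_j)^{nP(j)}\le h(Q\circ(Y_j)_j)^n$. Take logarithms, divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{Cohomomorphisms into products of blow-ups}

In this subsection we fix $s\in(0,1)$, graphs $G_1,\dots,G_N$ and integers $M_1,\dots,M_N\ge1$, and write
\begin{align}
B&=G_1^{(M_1)}\sprod\cdots\sprod G_N^{(M_N)},& G_0&=G_1\sprod\cdots\sprod G_N,\\
p&=\prod_{c=1}^NM_c^{-1},&\eta&=\prod_{c=1}^N\eta_s(G_c,M_c).
\end{align}
A \emph{transversal} is obtained by choosing a label $\sigma_c(v)\in[M_c]$ for every $c$ and every $v\in V(G_c)$. It is the set $T$ of vertices of $B$ whose $c$th coordinate has the form $(v,\sigma_c(v))$ for each $c$. Forgetting the labels is an isomorphism $B[T]\to G_0$.

Two adjacent vertices of $B$ rarely lie in the same random transversal. The following lemma uses this to make many small sets independent at once, at little cost beyond the unavoidable factor $p$. Its last step is the random ordering proof of the Caro--Wei bound \cite{alonspencer}.

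\begin{lemma}\label{lem:thinning}
Let $(A_r)_r$ be a finite family of subsets of $V(B)$, each of size at most $S$, and let $w(r,x)\ge0$ for $x\in A_r$. There are a transversal $T$ and sets $A'_r\subseteq A_r\cap T$, each independent in $B$, such that
\begin{equation}
\sum_r\sum_{x\in A'_r}w(r,x)\ge\frac{p}{S^s\eta}\sum_r\sum_{x\in A_r}w(r,x).
\end{equation}
\end{lemma}
\begin{proof}
Choose all labels independently and uniformly, so that $\Pr[x\in T]=p$. Let $N[x]$ be the closed neighbourhood of $x$ in $B$. If $x'\in N[x]$ and $x'_c\ne x_c$, then $x_c$ and $x'_c$ are adjacent in $G_c^{(M_c)}$, and so they lie over different vertices of $G_c$. Therefore
\begin{equation}
\kappa(x'):=\Pr[x'\in T\mid x\in T]=\prod_{c:\,x'_c\ne x_c}M_c^{-1}\qquad(x'\in N[x]).
\end{equation}
The set $N[x]$ is the product of the closed neighbourhoods of the $x_c$. Each $x_c$ has at most $d_cM_c$ neighbours, where $d_c$ is the maximum degree of $G_c$. Thus
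\begin{equation}
\sum_{x'\in N[x]}\kappa(x')^{1/(1-s)}\le\prod_c\left(1+d_cM_c^{1-1/(1-s)}\right)=\eta^{1/(1-s)}.
\end{equation}
For $x\in A_r$ put $D_{r,x}=|N[x]\cap A_r\cap T|$. H\"older's inequality gives
\begin{equation}
\mathbb E[D_{r,x}\mid x\in T]=\sum_{x'\in N[x]\cap A_r}\kappa(x')\le S^s\eta.
\end{equation}

Now order $V(B)$ uniformly at random, independently of $T$. Let $A'_r$ consist of those $x\in A_r\cap T$ that come first in $N[x]\cap A_r\cap T$. This set is independent. For $x\in A_r$, Jensen's inequality gives
\begin{equation}
\Pr[x\in A'_r]=p\,\mathbb E[D_{r,x}^{-1}\mid x\in T]\ge\frac p{S^s\eta}.
\end{equation}
The required inequality therefore holds in expectation, and hence for some outcome.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Let $g\prec h$ and let $\Lambda,\Gamma,Y$ be graphs. Assume either that $\Lambda$ is edgeless, or that $\Lambda$ is vertex-transitive and $g$ satisfies \textup{(L)}. If $\Lambda\sprod\Gamma\le Y\sprod B$, then
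\begin{equation}
g(\Lambda)\,h(\Gamma)^{1-s}\le2\,h(Y)\prod_{c=1}^N\eta_s(G_c,M_c)\,M_c\,g(G_c).
\end{equation}
\end{proposition}
\begin{proof}
Let $\varphi$ be a cohomomorphism from $\Lambda\sprod\Gamma$ to $Y\sprod B$. For $r\in V(\Lambda)$ and $x\in V(B)$ define
\begin{equation}
I_{r,x}=\{y\in V(Y):(y,x)\in\varphi(\{r\}\times V(\Gamma))\},\qquad w(r,x)=h(Y[I_{r,x}]).
\end{equation}
The weight $w(r,x)$ is $0$ if $I_{r,x}$ is empty and at least $1$ otherwise. For fixed $r$, the map $\gamma\mapsto\varphi(r,\gamma)$ is a cohomomorphism from $\Gamma$ to $\bigsqcup_xY[I_{r,x}]$. Hence $\sum_xw(r,x)\ge h(\Gamma)$.

Let $A_r$ consist of $\lceil h(\Gamma)\rceil$ vertices $x$ with $w(r,x)>0$, or of all such vertices if there are fewer. Then $|A_r|\le2h(\Gamma)$ and $\sum_{x\in A_r}w(r,x)\ge h(\Gamma)$. Apply \Cref{lem:thinning}, and put $J=\{(r,x):x\in A'_r\}$. Then
\begin{equation}\label{eq:weight}
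W:=\sum_{j\in J}w(j)\ge\frac{p\,|V(\Lambda)|\,h(\Gamma)^{1-s}}{2\eta}.
\end{equation}
Let $P$ be the distribution on $J$ given by $P(j)=w(j)/W$, so that
\begin{equation}\label{eq:gibbs}
\log W=\ent(P)+\sum_jP(j)\log w(j).
\end{equation}

We define three graphs on $J$. For distinct $j=(r,x)$ and $j'=(r',x')$, declare that
\begin{itemize}
\item $j\perp j'$ in $Z$ if $r=r'$ or $r\perp r'$ in $\Lambda$;
\item $j\perp j'$ in $Q$ if $x\perp x'$ in $B$;
\item $j\perp j'$ in $Q'$ if $y\perp y'$ in $Y$ for all $y\in I_j$ and $y'\in I_{j'}$.
\end{itemize}
Suppose that $j\perp j'$ in $Z$. If $r=r'$, then $x\perp x'$ because $A'_r$ is independent. If $r\perp r'$, then $(y,x)\perp(y',x')$ for all $y\in I_j$ and $y'\in I_{j'}$, so $j\perp j'$ holds in $Q$ or in $Q'$. Thus the identity is a cohomomorphism from $Z$ to $Q\cap Q'$, and \ref{it:V2} gives
\begin{equation}\label{eq:split}
F_g(Z,P)\le F_g(Q,P)+F_g(Q',P).
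\end{equation}

We estimate the three terms. All the vertices $x$ occurring in $J$ lie in one transversal, so $Q\le G_0$ and
\begin{equation}\label{eq:Q}
F_g(Q,P)\le\log g(G_0).
\end{equation}
The map $(j,y)\mapsto y$ is a cohomomorphism from $Q'\circ(Y[I_j])_j$ to $Y$. By \Cref{lem:join},
\begin{equation}\label{eq:Qprime}
F_g(Q',P)+\sum_jP(j)\log w(j)\le\log h(Y).
\end{equation}
Finally, we claim that
\begin{equation}\label{eq:Z}
F_g(Z,P)\ge\ent(P)+\log\frac{g(\Lambda)}{|V(\Lambda)|}.
\end{equation}
If $\Lambda$ is edgeless, then so is $Z$, and both sides equal $\ent(P)$. In the other case, note that $Z$ arises from an induced subgraph of $\Lambda$ by substituting edgeless graphs for its vertices. If $P_\Lambda$ is the marginal of $P$ on $V(\Lambda)$, then \eqref{eq:chain} gives
\begin{equation}
F_g(Z,P)=F_g(\Lambda,P_\Lambda)+\ent(P)-\ent(P_\Lambda),
\end{equation}
and \eqref{eq:Z} follows from \eqref{eq:transitive}.

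Combining \eqref{eq:gibbs}--\eqref{eq:Z} yields $W\,g(\Lambda)/|V(\Lambda)|\le g(G_0)h(Y)$. Together with \eqref{eq:weight}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of \Cref{thm:crossover}]
Let $\mathcal U$ consist of the pairs $(X,h(X))$ for all graphs $X$ and the pairs $(G^{(M)},\eta_s(G,M)Mg(G))$ for all $G$ and $M$. Let $\mathcal L$ consist of the pairs $(\Gamma,h(\Gamma)^{1-s})$ for all vertex-transitive $\Gamma$. If $g$ satisfies (L), add to $\mathcal L$ the pairs $(\Lambda,g(\Lambda))$ for all vertex-transitive $\Lambda$.

Consider a cohomomorphism as in \eqref{eq:hypothesis}. On the right, group $\E{L}$ and the factors of the first kind into $Y$, and the factors of the second kind into $B$. On the left, group the factors of the first kind into $\Gamma$, and $\E{R}$ and the factors of the second kind into $\Lambda$. Then $\Lambda$ is vertex-transitive, and it is edgeless unless $g$ satisfies (L). Since $g$ and $h$ are multiplicative, the conclusion of \Cref{prop:obstruction} is exactly the inequality required in \eqref{eq:hypothesis}.

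\Cref{lem:separation} now gives $f\in\Delta$ satisfying all the upper bounds in the theorem, and satisfying the lower bounds on vertex-transitive graphs. Applying the latter to $G^{\sprod n}[T^n_P]$ in \eqref{eq:refinement} gives $F_f\ge(1-s)F_h$. Maximizing over $P$ gives $f\ge h^{1-s}$ on all graphs.

If $g$ satisfies (L), the same argument gives $f\ge g$. In that case $f(G^{(M)})\ge g(G^{(M)})=Mg(G)$, and with \eqref{eq:large} this implies $f^\infty=g$.
\end{proof}

\section{The large-scale limit}\label{sec:limit}

\begin{proof}[Proof of \Cref{thm:failure}]
The lower bound on the infimum follows from \eqref{eq:sandwich} and $f(G)\le\cover(G)$. For the upper bound, choose $g\in\Delta$ with $g(G)=\Theta(G)$. Since $g\prec\cover$, \Cref{thm:crossover} gives, for each $s$, a point $f$ with
\begin{equation}
\frac{f(G\circ\E{M})}{f(G)f(\E{M})}\le\eta_s(G,M)\frac{\Theta(G)}{\cover(G)^{1-s}}.
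\end{equation}
Let $M\to\infty$ and then $s\to0$. For $G=C_5$ the limit is $\sqrt5/(5/2)<1$ by \cite{lovasz}.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $u$ be a pointwise limit of functions $f_k^\infty$ with $f_k\in\Delta$. Then some spectral point lies below $u$. In particular, if $u\le g$ for a minimal $g\in\Delta$, then $u=g$.
\end{lemma}
\begin{proof}
Each $f^\infty$ is monotone and has $f^\infty(\E{n})=n$. It is submultiplicative because $(G\sprod H)^{(MN)}\le G^{(M)}\sprod H^{(N)}$ by \eqref{eq:exchange}. These properties pass to limits, so \Cref{cor:below} applies.
\end{proof}

\begin{proof}[Proof of \Cref{thm:structure}]
\ref{it:face} For vertex-transitive $G,H$, the graph $G\circ H$ is also vertex-transitive. Hence
\begin{equation}
D_{G,H}(f)=\log f(G)+\log f(H)-\log f(G\circ H)
\end{equation}
is a continuous affine function on $\Delta$, and it is nonnegative by \eqref{eq:sandwich}. If all these functions vanish at $f$, then $f$ satisfies (L). Indeed, for arbitrary $G,H$ we have
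\begin{equation}
G^{\sprod n}[T^n_P]\circ H^{\sprod n}[T^n_{P'}]\le(G\circ H)^{\sprod n}.
\end{equation}
This gives $F_f(G,P)+F_f(H,P')\le\log f(G\circ H)$, and we may maximize over $P$ and $P'$. So (L) defines a closed face.

By \eqref{eq:pentagon}, one of these functions is positive at some $f_1\in\Delta$. For any $f_0\in\Delta$ it is then positive at the convex combinations $f_\lambda$ with $\lambda>0$. These converge to $f_0$ as $\lambda\to0$, since $|F_{f_\lambda}(G,P)-F_{f_0}(G,P)|\le\lambda\log|V(G)|$. Thus the face has empty interior.

\ref{it:generic} By \eqref{eq:inf}, each map $f\mapsto f^\infty(G)$ is upper semicontinuous. Its points of continuity therefore form a dense $G_\delta$ subset of $\Delta$. There are countably many graphs, so by Baire's theorem the same is true for the points of continuity of $f\mapsto f^\infty$.

Let $h$ be such a point, and take a minimal $g\prec h$ from \Cref{lem:exists}. \Cref{thm:crossover} gives points $f_s$ with $f_s^\infty\le g$ and $f_s\to h$ as $s\to0$. By continuity $h^\infty\le g$, and \Cref{lem:limit} gives $h^\infty=g$.

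\ref{it:minimal} We have just shown that $h^\infty$ is a minimal spectral point whenever $h$ is a point of continuity. This proves the ``if'' direction. Conversely, let $h$ be minimal and let $f_k\to h$. Any subsequential pointwise limit $u$ of $f_k^\infty$ satisfies $u\le h$, because $f_k^\infty\le f_k$. By \Cref{lem:limit}, $u=h$. Since the values on each graph are bounded, it follows that $f_k^\infty\to h$. The constant sequence gives $h^\infty=h$, and so $h$ is a point of continuity.

\ref{it:top} Let $g$ be minimal, and apply \Cref{thm:crossover} with $h=\cover$. For small $s$ the resulting point $f$ lies in $U$ by \eqref{eq:small}, and $f^\infty=g$ by \Cref{lem:limit}. For each $G$, the minimum in \eqref{eq:minmax} is attained at a minimal point, by \Cref{cor:below}. Together with \eqref{eq:inf}, this gives the formula for $\Theta(G)$.
\end{proof}

\section{Further properties}\label{sec:further}

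\subsection{The size of the failure}

For a graph on $n$ vertices, the ratio in \Cref{thm:failure} is at least $1/n$. This is nearly attained. Alon \cite{alon} constructed arbitrarily large graphs with $\Theta(G),\Theta(\overline G)\le n^{o(1)}$. Since $\cover(G)\ge n/\alpha(\overline G)\ge n/\Theta(\overline G)$, for these graphs there are $f$ and $H$ with
\begin{equation}
f(G\circ H)\le n^{-1+o(1)}f(G)f(H).
\end{equation}

Property (L) also fails for $H=\E{2}$. Indeed, $(G^{(M)})^{(2)}\cong G^{(2M)}$. So if $f^\infty(C_5)<f(C_5)$, then $f(G\circ\E{2})<2f(G)$ for some $G$ of the form $C_5^{(2^j)}$.

\subsection{Several scales}

If $M$ divides $M'$, then \eqref{eq:sandwich} gives $f(G^{(M')})/M'\le f(G^{(M)})/M$. For a vertex-transitive graph, this and the bounds $\Theta(G)$ and $\cover(G)$ are the only constraints on well-separated scales.

\begin{proposition}
Let $G$ be vertex-transitive, let $\cover(G)\ge y_0\ge\dots\ge y_k\ge\Theta(G)$, and let $\epsilon>0$. There are integers $1=M_0<M_1<\dots<M_k$, each dividing the next, and an $f\in\Delta$ such that
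\begin{equation}
\left|\log\frac{f(G^{(M_j)})}{M_j}-\log y_j\right|\le\epsilon\qquad(0\le j\le k).
\end{equation}
\end{proposition}
\begin{proof}
Choose $g\in\Delta$ with $g(G)=\Theta(G)$. By \eqref{eq:sandwich}, $g(G^{(M)})=M\Theta(G)$ for all $M$. Given $M_i$, choose $s_i\in(0,1)$ with $s_i\log(M_i\cover(G))\le\epsilon$, and let $f_i$ be given by \Cref{thm:crossover} for $g$, $\cover$ and $s_i$. Then choose a proper multiple $M_{i+1}$ of $M_i$ with $\log\eta_{s_i}(G,M_{i+1})\le\epsilon$. As $\eta_s(G,M)$ is nonincreasing in $M$, the number $\log(f_i(G^{(M_j)})/M_j)$ is within $\epsilon$ of $\log\cover(G)$ for $j\le i$, and within $\epsilon$ of $\log\Theta(G)$ for $j>i$.

Write $\log y_j=t_j\log\cover(G)+(1-t_j)\log\Theta(G)$ with $1\ge t_0\ge\dots\ge t_k\ge t_{k+1}=0$. Let $f$ be the convex combination that gives weight $1-t_0$ to $g$ and weight $t_i-t_{i+1}$ to $f_i$. The graphs $G^{(M_j)}$ are vertex-transitive, so their logarithmic evaluations are affine, and the claim follows.
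\end{proof}

\subsection{Channel simulation}

Write $G\lesssim H$ if $f(G)\le f(H)$ for all $f\in\Delta$. By \Cref{thm:duality}, this means that powers of $H$ can simulate the same powers of $G$, with the help of a noiseless channel of vanishing rate. The graph $\E{M}\sprod G$ can of course simulate $M$ disjoint copies of $G$. The blow-up $G\circ\E{M}$ has the same vertex set, and by \eqref{eq:sandwich} and \eqref{eq:minmax} it has the same capacity $M\Theta(G)$. For this task, however, it is asymptotically no better than a noiseless channel of that capacity.

\begin{proposition}
For graphs $G,\Gamma$, let $R_M$ be the largest integer $R\ge0$ with $\E{R}\sprod\Gamma\lesssim G^{(M)}$. Then
\begin{equation}
\lim_{M\to\infty}\frac{R_M}M=\frac{\Theta(G)}{\cover(\Gamma)}.
\end{equation}
\end{proposition}
\begin{proof}
Every $f\in\Delta$ has $f(\Gamma)\le\cover(\Gamma)$ and $f(G^{(M)})\ge M\Theta(G)$, so $R_M\ge\lfloor M\Theta(G)/\cover(\Gamma)\rfloor$. The point used in the proof of \Cref{thm:failure} gives $R_M\le\eta_s(G,M)M\Theta(G)/\cover(\Gamma)^{1-s}$. Let $M\to\infty$ and then $s\to0$.
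\end{proof}

\subsection{Complementary functions}

The complementary function of $f$, introduced in \cite[Section 4.6]{vrana}, is
\begin{equation}
f^*(G)=\max_P2^{\ent(P)-F_f(\overline G,P)}.
\end{equation}
Its monotonicity under $\le$ is proved there assuming (L). That assumption cannot be dropped. For vertex-transitive $G$ we have $f^*(G)=|V(G)|/f(\overline G)$. Take $f$ and $M$ as in \eqref{eq:pentagon}. Then $C_5\circ K_M\le C_5$ by projection, and the complement of $C_5\circ K_M$ is isomorphic to $C_5^{(M)}$. Therefore
\begin{equation}
f^*(C_5\circ K_M)=\frac{5M}{f(C_5^{(M)})}>\frac5{f(C_5)}=f^*(C_5).
\end{equation}

\end{document}
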